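\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Mn}{M${}^\natural$}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\sgn}{sgn}

\title{T\^atonnement in Combinatorial Markets with Frictions:\\ Finite-Time Convergence without a Potential}
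\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Walras's t\^atonnement, in which each price moves at the rate of its own excess demand, is globally stable in markets with indivisible goods, strong substitutes valuations, and arbitrary continuous, strictly increasing payment functions. The $\ell_1$-distance from the prices to the equilibrium set falls at rate at least one. An exact equilibrium is therefore reached from every starting point, in time at most the initial distance. The bound is tight, and the process needs no knowledge of the frictions. Started from zero, it is an ascending auction that ends at the minimum equilibrium. The time bound also holds in trading networks and in markets with gross substitutes and complements, whenever an equilibrium exists.

In frictionless markets, convergence is explained by a convex potential. Oki and Sato (2026) asked whether such a potential exists under general frictions. We show that, with at least three buyers and two goods, it exists for all valuations only in the separable case that they had already solved. We also show that equilibrium allocations can be implemented truthfully if and only if the buyers' payment functions are proportional to one another. Our convergence proof replaces convexity by an $\ell_1$-contraction property and the integrality of demand.
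\end{abstract}

\section{Introduction}
A Walrasian equilibrium of a market for indivisible goods consists of one price per good and an allocation that exhausts the supply and gives every agent a bundle she likes best. Kelso and Crawford~\cite{KC} proved existence under gross substitutability, a condition equivalent to \Mn-concavity~\cite{FY,M}. The oldest proposal for reaching an equilibrium is \emph{t\^atonnement}: let each price move in proportion to the excess demand for its good.

When agents pay exactly the posted prices, this rule and many others converge for a common reason. Excess supply is the subdifferential of a convex function, the Lyapunov function of Ausubel~\cite{A}. T\^atonnement is its gradient flow, and the auctions of Gul and Stacchetti~\cite{GS} and Ausubel~\cite{A} are steepest descent methods for it~\cite{MSY}.

Taxes, tariffs, and commissions separate payments from prices. Oki and Sato~\cite{OS} model them by letting buyer $i$ pay $q_{ij}(p_j)$ for a unit of good $j$ with price $p_j$. For piecewise-linear $q_{ij}$ they construct an ascending auction that reaches the minimum equilibrium. Their work leaves three questions.
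\begin{itemize}
\item \textbf{Stability.} Their auction starts at zero, must know the slopes of all payment functions, and solves a weighted polymatroid problem to choose each direction. Can prices reach equilibrium from any starting point by following excess demand alone, and how long does this take?
\item \textbf{Potentials.} They construct a convex potential for separable frictions and pose its existence in general as their main open problem~\cite[Problem~6.2]{OS}.
\item \textbf{Broader markets.} They ask for price adjustment procedures with frictions in trading networks and in markets with limited complementarities.
\end{itemize}
This paper answers all three. The potential does not exist in general, but t\^atonnement converges without it.

\subsection{Our Contributions}
Let $\E$ be the set of equilibrium price vectors and $\Phi(p)$ the $\ell_1$-distance from $p$ to $\E$.

\textbf{(1) Global Convergence in Finite Time.}
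For arbitrary continuous, strictly increasing payment functions, t\^atonnement has a unique trajectory from every initial price vector. If $\E\ne\emptyset$, then
\[
\Phi(p(t))\le \max\{0,\ \Phi(p(0))-t\}\qquad(t\ge0).
\]
This is our main result (Theorem~\ref{thm:main}). The rate is the same for all frictions, supplies, and numbers of agents and goods, and it cannot be improved. The theorem covers trading networks and gross substitutes and complements. In the market of~\cite{OS}, the trajectory from zero is ascending and ends at the minimum equilibrium (Corollary~\ref{cor:asc}).

\textbf{(2) Discrete Price Updates.}
With small steps and arbitrary tie-breaking, discrete t\^atonnement in an auction market obeys the same bound up to any prescribed error (Theorem~\ref{thm:euler}). A randomized version on a price grid of mesh $\varepsilon$ clears the market exactly, at quotes that differ across buyers and units by at most $\varepsilon$. Its expected number of rounds is $O(\varepsilon^{-2})$, with an explicit constant (Theorem~\ref{thm:grid}).

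\textbf{(3) Solution of the Potential Problem.}
With at least three buyers and two goods, the potential sought in~\cite{OS} exists for all valuations if and only if $q_{ij}(t)=\alpha_i\beta_jt$ (Theorem~\ref{thm:potential}). An arbitrarily small proportional tax on one buyer--good pair already rules it out.

\textbf{(4) Incentives.}
A strategy-proof mechanism that always selects an equilibrium allocation exists if and only if $q_{ij}=\alpha_iq_{1j}$ for constants $\alpha_i$ (Theorem~\ref{thm:ic}). For other frictions, no payment rule can play the role that Vickrey payments play in~\cite{A}.

\begin{table}[t]
\centering\small
\caption{Price adjustment processes that reach an exact equilibrium.}\label{tab}
\begin{tabular}{lllll}
\toprule
Literature & Frictions & Valuations & Start & Guarantee\\
\midrule
\cite{A,MSY} & none & substitutes & any & $\ell_\infty$-type bound on rounds\\
\cite{MoS} & continuous & unit demand & zero & finite time\\
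\cite{OS} & piecewise-linear, known & substitutes & zero & finitely many rounds\\
This paper & continuous, unknown & substitutes, networks & any & time $\le\Phi(p(0))$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with Related Literature}
Table~\ref{tab} lists the closest results. They fall into two groups.

\textbf{(1) Frictionless Dynamics.}
Ausubel~\cite{A} obtains convergence from arbitrary prices by combining ascending and descending phases. Murota, Shioura, and Yang~\cite{MSY} bound the length of such auctions by distances to $\E$; our main theorem is a counterpart of their bounds. Milgrom and Strulovici~\cite{MSt} prove monotonicity of t\^atonnement for discrete substitutes. Finster et al.~\cite{FGLT} analyze asynchronous price updates in trading networks as stochastic subgradient descent. A convex potential is available in all these settings.

\textbf{(2) Procedures with Frictions.}
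The salary adjustment process of~\cite{KC} allows nonlinear utility for money on one side of the market; it moves personalized prices in one direction on a grid. Exact ascending procedures are due to Alkan~\cite{Al} and Morimoto and Serizawa~\cite{MoS} for unit demand, and to Balkanski, En, and Faenza~\cite{BEF} and Oki and Sato~\cite{OS} for substitutes. These procedures start from low prices, and the exact ones select a set of goods to raise. Under t\^atonnement some prices may rise while others fall, and no set is selected.

\subsection{Other Related Work}
For divisible gross substitutes, global stability goes back to Arrow, Block, and Hurwicz~\cite{ABH}. Existence and lattice structure of equilibria with frictions are proved in~\cite{DG,FJJT,Sch}; see also~\cite{GSV}. The principle that order-preserving, conservative evolutions are $\ell_1$-nonexpansive is classical~\cite{Kr,CT}, and it appears in stable matching in the work of Feder~\cite{Fe}. Section~\ref{sec:contraction} adapts it to set-valued demand. Nonexpansiveness alone does not give convergence. The new step is Section~\ref{sec:finite}, which uses integrality to obtain a uniform rate. Chen and Daskalakis~\cite{CD} recently gave a polynomial-time algorithm for approximate fixed points of $\ell_1$-nonexpansive maps. That result concerns centralized computation. Ours concerns the price dynamics, and we claim no polynomial bound in the input length.

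\subsubsection*{Organization of the Paper}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:tat} states the main results and proves the contraction property, and Section~\ref{sec:finite} proves the time bound. Section~\ref{sec:discrete} treats discrete updates. Section~\ref{sec:potential} treats potentials and incentives, and Section~\ref{sec:concl} concludes. Three routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
The set of goods is $M=\{1,\dots,m\}$, and $\|\cdot\|$ always denotes the $\ell_1$-norm. For $x\in\R^M$ and $X\subseteq M$, put $x(X)=\sum_{j\in X}x_j$, and let $x^+$ be the componentwise positive part. We write $\chi_X$ for the indicator vector of $X$, with $\chi_j=\chi_{\{j\}}$ and $\chi_0=\zeros$. The symbols $\wedge$ and $\vee$ denote componentwise minimum and maximum, and $\bx(p,r)=\{w\mid p\wedge r\le w\le p\vee r\}$.

\subsection{Our Model}\label{sec:model}
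There is a set $N=\{1,\dots,n\}$ of agents and a supply $s\in\Z^M$. Agent $i$ has a valuation $v_i:\Z^M\to\R\cup\{-\infty\}$ whose domain $\{x\mid v_i(x)>-\infty\}$ is finite and nonempty. Negative coordinates represent sales. Every $v_i$ is \Mn-concave.

\begin{definition}\label{def:M}
A function $v$ is \emph{\Mn-concave} if, for all $x,y$ in its domain and every $j$ with $x_j>y_j$, there is $k$, with either $k=0$ or $x_k<y_k$, such that
$v(x)+v(y)\le v(x-\chi_j+\chi_k)+v(y+\chi_j-\chi_k)$.
\end{definition}

Each \emph{payment function} $q_{ij}:\R\to\R$ is continuous and strictly increasing. At prices $p\in\R^M$, the \emph{demand set} $D_i(p)$ consists of the maximizers of $v_i(x)-\sum_jq_{ij}(p_j)x_j$. Define
\[
Z(p)=\sum_{i\in N}D_i(p)-s,\qquad F(p)=\conv Z(p),\qquad \E=\{p\mid \zeros\in Z(p)\}.
\]
Thus $Z(p)$ is the set of excess demand vectors and $\E$ is the set of Walrasian equilibrium price vectors. The map $Z$ takes finitely many values. By continuity, $Z(p')\subseteq Z(p)$ for all $p'$ near $p$. Hence $F$ is upper semicontinuous and $\E$ is closed. When $\E\neq\emptyset$, put $\Phi(p)=\min_{r\in\E}\|p-r\|$.

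The model includes the following markets.
\begin{itemize}
\item \textbf{Auction markets.} Here $n\ge2$ and $s\ge\ones$. Each $v_i$ is monotone on the domain $\{x\mid\zeros\le x\le s\}$, with $v_i(\zeros)=0$. Each $q_{ij}$ is unbounded above, with $q_{ij}(t)=t$ for $t\le0$. For piecewise-linear $q_{ij}$ this is the model of~\cite{OS}. Fix $\kappa\ge0$ with $q_{ij}(\kappa)\ge v_i(\chi_j)$ for all $i,j$. By monotonicity and Definition~\ref{def:M} with $y=\zeros$, the marginal value of a unit of good $j$ lies in $[0,v_i(\chi_j)]$. So every $z\in F(p)$ satisfies
\begin{equation}\label{eq:boundary}
z_j=(n-1)s_j>0\ \text{ if }p_j<0,\qquad z_j=-s_j<0\ \text{ if }p_j>\kappa .
\end{equation}
In particular, $\E\subseteq[0,\kappa]^M$.
\item \textbf{Trading networks.} Each good is a bilateral trade, and $s=\zeros$. The buyer's coordinate lies in $\{0,1\}$ and the seller's in $\{-1,0\}$. Full substitutability is \Mn-concavity in these coordinates~\cite{HKNOW}. The two payment functions of a trade give the buyer's gross payment and the seller's net receipt.
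\item \textbf{Gross substitutes and complements}~\cite{SY,ShY}. The valuations become \Mn-concave after the coordinates in a fixed set $T\subseteq M$ change sign. For $j\in T$, negate $x_j$, $s_j$, and $p_j$, and replace $q_{ij}(t)$ by $-q_{ij}(-t)$. This preserves utilities, distances, and the dynamics~\eqref{eq:T} below, so Theorem~\ref{thm:main} applies.
\end{itemize}

\subsection{Discrete Convexity and Differential Inclusions}
We rely on two groups of standard results.

\begin{fact}[\cite{MS}; {\cite[Chapters 4 and 6]{M}}]\label{fact:dca}
Let $v$ be \Mn-concave with finite nonempty domain.
\begin{enumerate}
\item[(i)] The sum of $v$ and a real-valued separable concave function is \Mn-concave.
\item[(ii)] If $x,y$ are in the domain and $x(M)<y(M)$, then $v(x)+v(y)\le v(x+\chi_k)+v(y-\chi_k)$ for some $k$ with $x_k<y_k$.
\item[(iii)] The maximizers of $v$ form an \Mn-convex set. Minkowski sums and integer translates of \Mn-convex sets are \Mn-convex. A finite \Mn-convex set $Y$ contains every $x\in\Z^M$ such that $\min_{y\in Y}y(X)\le x(X)\le\max_{y\in Y}y(X)$ for all $X\subseteq M$.
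\end{enumerate}
\end{fact}

A \emph{solution} of a differential inclusion is a locally absolutely continuous path that satisfies it at almost every time.

\begin{fact}[{\cite[Sections 1.4 and 2.1]{AC}}]\label{fact:di}
Let $G$ be a bounded, upper semicontinuous map from $\R^M$ to nonempty compact convex subsets of $\R^M$. Then $\dot p\in G(p)$ has a solution on $[0,\infty)$ from every initial point. On a compact time interval, every uniform limit of Euler polygons whose maximum step tends to zero is a solution.
\end{fact}

\subsection{Over- and Under-demanded Sets}
A set $X\subseteq M$ is \emph{over-demanded} at $p$ if $z(X)\ge1$ for all $z\in Z(p)$. It is \emph{under-demanded} if $z(X)\le-1$ for all $z\in Z(p)$. These inequalities extend to $F(p)$. The next lemma is well known; compare~\cite[Lemma~2.5]{OS}.

\begin{lemma}\label{lem:gap}
If $p\notin\E$, some set is over- or under-demanded at $p$. In particular, $\|z\|\ge1$ for all $z\in F(p)$.
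\end{lemma}
\begin{proof}
By Fact~\ref{fact:dca}(i) and (iii), $Z(p)$ is \Mn-convex, so $\zeros$ violates one of the inequalities in (iii). The bounds in these inequalities are integers.
\end{proof}

\section{T\^atonnement with Frictions}\label{sec:tat}

\subsection{Overview of the Process}
A \emph{trajectory} of t\^atonnement is a solution of
\begin{equation}\label{eq:T}
\dot p(t)\in F(p(t)).\tag{T}
\end{equation}
Where demand is unique, each price moves at the rate of its excess demand. At ties, the convex hull describes the effect of rapid alternation between demanded bundles; Theorem~\ref{thm:euler} makes this precise.

\begin{theorem}\label{thm:flow}
For every $p\in\R^M$ there is exactly one trajectory $t\mapsto S_tp$ starting at $p$. For all $p,p'$ and $t\ge0$ we have $\|S_tp-S_tp'\|\le\|p-p'\|$, and $p\le p'$ implies $S_tp\le S_tp'$.
\end{theorem}

\begin{theorem}\label{thm:main}
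If $\E\neq\emptyset$, then
\[
\Phi(S_tp)\le\max\{0,\ \Phi(p)-t\}\qquad(p\in\R^M,\ t\ge0).
\]
Thus the trajectory from $p$ reaches an equilibrium price vector by time $\Phi(p)$ and stays there. If $\E=\emptyset$, every trajectory is unbounded.
\end{theorem}

\begin{corollary}\label{cor:asc}
Every auction market has a minimum equilibrium price vector $\underline p$. The trajectory from $\zeros$ is nondecreasing and reaches $\underline p$ by time $\|\underline p\|$. Trajectories that start in $\R^M_+$ remain there.
\end{corollary}

Theorem~\ref{thm:flow} is proved in this section, and the other two statements in Section~\ref{sec:finite}. We first give three examples.

\begin{example}[The process finds the direction]
In~\cite[Example~3.4]{OS}, raising the over-demanded prices uniformly fails, and the direction $d=(0,1,2)$ works. The supply is $(1,1,1)$. At small positive multiples of $d$, the first two buyers demand $(1,0,1)$ and $(0,1,1)$, and the third demands both $(0,1,0)$ and $(0,0,1)$. Weighting her bundles by $2/3$ and $1/3$ gives the excess demand $\frac23d$. By uniqueness, $S_t\zeros=\frac23td$ for small $t$. The process follows $d$ without being told any slope.
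\end{example}

\begin{example}[The bound is tight]
Take $s=\ones$, no frictions, and $m+1$ buyers with $v_i(x)=\min\{1,x(M)\}$. Then $\E=\{\ones\}$ and $S_t\zeros=(t/m)\ones$ for $t\le m$. Equilibrium is reached at time $m=\Phi(\zeros)$.
\end{example}

\begin{example}[\Mn-concavity cannot be dropped]
Without frictions, \eqref{eq:T} is a gradient flow for any valuations, so it cannot diverge when an equilibrium exists. With frictions it can. Let $s=\zeros$, and let two agents have value zero on the domains $\{\zeros,\pm(2,1)\}$ and $\{\zeros,\pm(1,1)\}$. Their unit payments are $(p_1/2,\,p_2)$ and $(2p_1,\,p_2)$, respectively. Then $\zeros\in\E$. At $p=(\theta,-\theta)$ with $\theta>0$, the first agent is indifferent among her bundles and the second demands $-(1,1)$. Since $\frac23(2,1)-(1,1)=\frac13(1,-1)$, the unbounded path $(1+t/3)(1,-1)$ solves~\eqref{eq:T}.
\end{example}

\begin{remark}
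Suppose that good $j$ adjusts at its own speed $\lambda_j>0$, so that $\dot p_j=\lambda_jz_j$. In the variables $p_j/\lambda_j$ this is~\eqref{eq:T} for different payment functions. Equilibrium is therefore reached by time $\min_{r\in\E}\sum_j|p_j(0)-r_j|/\lambda_j$.
\end{remark}

\subsection{Comparison of Demand at Two Price Vectors}
Frictions change the size of a price difference but preserve its sign. The following property of demand involves only signs.

\begin{lemma}\label{lem:compare}
Let $p,p'\in\R^M$ and $X=\{j\mid p_j>p'_j\}$. Then $z(X)\le z'(X)$ for all $z\in F(p)$ and $z'\in F(p')$.
\end{lemma}
\begin{proof}
It suffices to show $x(X)\le x'(X)$ for one agent $i$ and all $x\in D_i(p)$ and $x'\in D_i(p')$. Call a bundle \emph{optimal at $b\in\R^M$} if it maximizes $v_i-\langle b,\cdot\rangle$.

We first recall the substitutes property and the law of aggregate demand. Suppose that $b\le c$ and that $y$ and $\bar y$ are the unique optimal bundles at $b$ and $c$. Then
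\begin{equation}\label{eq:gs}
y_j\le\bar y_j\ \text{ whenever }b_j=c_j,\qquad \bar y(M)\le y(M).
\end{equation}
If the first claim failed at $j$, Definition~\ref{def:M} would give the pair $(y-\chi_j+\chi_k,\ \bar y+\chi_j-\chi_k)$. If the second failed, Fact~\ref{fact:dca}(ii) would give the pair $(y+\chi_k,\ \bar y-\chi_k)$. In either case the total utility of the new pair, evaluated at $b$ and $c$, exceeds that of $(y,\bar y)$ by at least $c_k-b_k\ge0$, where $b_0=c_0=0$. This contradicts uniqueness.

Now put $a_j=q_{ij}(p_j)$ and $a'_j=q_{ij}(p'_j)$, so that $X=\{j\mid a_j>a'_j\}$. Choose $\varepsilon>0$ with $2\varepsilon<a_j-a'_j$ for all $j\in X$, and set
\[
b=a-\varepsilon\chi_X+w,\qquad b'=a'+\varepsilon\chi_X+w,\qquad c=b\vee b'.
\]
For $w$ outside finitely many hyperplanes, the optimal bundles $y,y',\bar y$ at $b,b',c$ are unique. The vector $c$ agrees with $b$ on $X$ and with $b'$ outside $X$. Applying~\eqref{eq:gs} to $b\le c$ gives $y(X)\le\bar y(X)$. Applying both parts to $b'\le c$ gives $\bar y(X)\le y'(X)$.

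Since $x$ is optimal at $a$ and $y$ is optimal at $b$, we have $\langle a-b,x-y\rangle\le0$. That is, $\varepsilon(x(X)-y(X))\le\langle w,x-y\rangle$. For small $w$ the right side is less than $\varepsilon$, so $x(X)\le y(X)$ by integrality. In the same way $y'(X)\le x'(X)$. The four inequalities give $x(X)\le x'(X)$.
\end{proof}

\subsection{Contraction of Trajectories}\label{sec:contraction}
We allow a constant forcing term, which will be needed in Section~\ref{sec:finite}.

\begin{lemma}\label{lem:contract}
Let $f,g\in\R^M$, and suppose that $\dot p\in F(p)+f$ and $\dot r\in F(r)+g$. Then, for $t\ge0$,
\begin{align}
\|(p(t)-r(t))^+\|&\le\|(p(0)-r(0))^+\|+t\,\|(f-g)^+\|,\label{eq:plus}\\
\|p(t)-r(t)\|&\le\|p(0)-r(0)\|+t\,\|f-g\|.\label{eq:norm}
\end{align}
\end{lemma}
\begin{proof}
Let $X_t=\{j\mid p_j(t)>r_j(t)\}$. The function $\|(p-r)^+\|$ is absolutely continuous, and its derivative is $(\dot p-\dot r)(X_t)$ almost everywhere. By Lemma~\ref{lem:compare}, this is at most $(f-g)(X_t)\le\|(f-g)^+\|$. Integration gives~\eqref{eq:plus}. Adding the same inequality with the two paths exchanged gives~\eqref{eq:norm}.
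\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Existence follows from Fact~\ref{fact:di}. Take $f=g=\zeros$ in Lemma~\ref{lem:contract}. Then~\eqref{eq:norm} gives uniqueness and nonexpansiveness, and~\eqref{eq:plus} gives order preservation.
\end{proof}

By uniqueness, $S_{t+h}=S_tS_h$, and $S_tr=r$ for $r\in\E$. Conversely, a stationary trajectory lies in $\E$ by Lemma~\ref{lem:gap}.

\section{Finite Convergence (Proof of Theorem~\ref{thm:main})}\label{sec:finite}
Theorem~\ref{thm:flow} shows that the distance to a fixed equilibrium never increases, but this distance may stay constant. To get a strict decrease, we compare $p$ with an equilibrium that cannot be moved toward $p$.

\begin{lemma}\label{lem:nearest}
Let $p\in\R^M$ and $r\in\E$, and suppose that $\E\cap\bx(p,r)=\{r\}$. Then $\{j\mid p_j>r_j\}$ is empty or under-demanded at $p$, and $\{j\mid p_j<r_j\}$ is empty or over-demanded at $p$.
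\end{lemma}

The proof pushes $r$ toward $p$ with a fraction of a unit of extra demand. By integrality, so weak a push cannot take the prices out of $\E$.

\begin{proof}
Let $X=\{j\mid p_j>r_j\}$ be nonempty, and suppose that some $z\in Z(p)$ has $z(X)\ge0$. Put $f=\chi_X/(3|X|)$, so that $\|f\|=f(X)=1/3$. By Fact~\ref{fact:di}, there is a path $\rho$ with
\[
\dot\rho\in F(\rho)+f,\qquad \rho(0)=r .
\]
The constant path $r$ solves~\eqref{eq:T}. Comparing it with $\rho$ by Lemma~\ref{lem:contract} gives
\begin{equation}\label{eq:push}
\rho(t)\ge r,\qquad \|\rho(t)-r\|\le t/3 .
\end{equation}

\emph{The path stays in $\E$.} The paths $\rho(\cdot+h)$ and $\rho$ have the same forcing term. By~\eqref{eq:norm} and~\eqref{eq:push},
\[
\|\rho(t+h)-\rho(t)\|\le\|\rho(h)-r\|\le h/3 .
\]
So, for almost every $t$, the vector $y(t)=\dot\rho(t)-f\in F(\rho(t))$ has norm at most $2/3$. Lemma~\ref{lem:gap} gives $\rho(t)\in\E$ for these $t$, and hence for all $t$, because $\E$ is closed.

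\emph{The path moves toward $p$.} Choose $\tau>0$ such that $\rho_j(t)<p_j$ for all $j\in X$ and $t\le\tau$. For $j\notin X$ we have $\rho_j(t)\ge r_j\ge p_j$. Thus $\{j\mid p_j>\rho_j(t)\}=X$ on $[0,\tau]$. Lemma~\ref{lem:compare} gives $y(t)(X)\ge z(X)\ge0$ almost everywhere on this interval, and so
\[
(\rho(\tau)-r)(X)\ge\tau f(X)=\tau/3 .
\]
Together with~\eqref{eq:push}, this shows that $\rho(\tau)\ne r$ and that $\rho(\tau)$ agrees with $r$ outside $X$. Hence $\rho(\tau)$ is a second point of $\E\cap\bx(p,r)$, a contradiction. Every $z\in Z(p)$ therefore has $z(X)<0$, that is, $z(X)\le-1$.

For $X=\{j\mid p_j<r_j\}$, suppose that $z(X)\le0$ and use $-f$ in place of $f$. Now $\rho(t)\le r$, the path again stays in $\E$, and $\{j\mid\rho_j(t)>p_j\}=X$ for small $t$. Lemma~\ref{lem:compare} gives $y(t)(X)\le z(X)\le0$. So $(r-\rho(\tau))(X)\ge\tau/3$, and the same contradiction follows.
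\end{proof}

We prove the decay estimate in a form that allows errors in the measured excess demand.

\begin{proposition}\label{prop:decay}
Suppose that $\E\ne\emptyset$ and $0\le\delta<1$. Let $\dot p(t)\in F(p(t))+e(t)$ with $\|e(t)\|\le\delta$. Then
\[
\Phi(p(t))\le\max\{0,\ \Phi(p(0))-(1-\delta)t\}\qquad(t\ge0).
\]
\end{proposition}
\begin{proof}
The path $p$ and the function $\varphi(t)=\Phi(p(t))$ are Lipschitz. The value of $Z(p(t))$ partitions the time axis into finitely many sets, and a subset of $\R$ has at most countably many points isolated from the right. Hence almost every $t_0$ has the following properties:
\begin{enumerate}
\item[(a)] $p$ and $\varphi$ are differentiable at $t_0$, and $z=\dot p(t_0)-e(t_0)$ lies in $F(p(t_0))$;
\item[(b)] there are times $t_\nu>t_0$ tending to $t_0$ with $Z(p(t_\nu))=Z(p(t_0))$.
\end{enumerate}
Fix such a $t_0$ with $\varphi(t_0)>0$. We show that $\varphi'(t_0)\le-1+\delta$.

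Let $r\in\E$ be nearest to $p(t_0)$. Let $r^\nu$ be a point of the compact set $\E\cap\bx(p(t_\nu),r)$ nearest to $p(t_\nu)$. Every other point of $\bx(p(t_\nu),r^\nu)$ lies in $\bx(p(t_\nu),r)$ and is strictly nearer to $p(t_\nu)$. So Lemma~\ref{lem:nearest} applies to $p(t_\nu)$ and $r^\nu$. After passing to a subsequence, the sets
\[
X^+=\{j\mid p_j(t_\nu)>r^\nu_j\},\qquad X^-=\{j\mid p_j(t_\nu)<r^\nu_j\}
\]
do not depend on $\nu$. They are not both empty, since $p(t_\nu)\notin\E$ by (b). Put $\sigma=\chi_{X^+}-\chi_{X^-}$. By (b), the same sets are over- and under-demanded at $p(t_\nu)$ and at $p(t_0)$. Lemma~\ref{lem:nearest} therefore gives $\langle\sigma,z\rangle\le-1$.

Since $r^\nu\in\bx(p(t_\nu),r)$, we have $r^\nu_j\ge r_j$ on $X^+$ and $r^\nu_j\le r_j$ on $X^-$. Consequently,
\[
\varphi(t_\nu)\le\|p(t_\nu)-r^\nu\|=\langle\sigma,p(t_\nu)-r^\nu\rangle
\le\langle\sigma,p(t_\nu)-r\rangle
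\le\varphi(t_0)+\langle\sigma,p(t_\nu)-p(t_0)\rangle .
\]
Subtract $\varphi(t_0)$, divide by $t_\nu-t_0$, and pass to the limit. We obtain $\varphi'(t_0)\le\langle\sigma,z+e(t_0)\rangle\le-1+\delta$.

Thus $\varphi$ decreases at rate at least $1-\delta$ on every interval where it is positive. In particular, it cannot become positive after reaching zero. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\E\neq\emptyset$, apply Proposition~\ref{prop:decay} with $\delta=0$.

For the last assertion, suppose that some trajectory $p(\cdot)$ is bounded, and let $r$ be its componentwise limit superior. For every $\varepsilon>0$ and all large $t$ we have $p(t)\le r+\varepsilon\ones$, and hence $p(t+h)\le S_h(r+\varepsilon\ones)$. Letting $t\to\infty$ and then $\varepsilon\to0$ gives $r\le S_hr$ for all $h\ge0$. By order preservation, $t\mapsto S_tr$ is nondecreasing. It stays within a fixed distance of $p(t)$, so it is bounded and has finite length. If $\E$ were empty, its speed would be at least one at almost all times by Lemma~\ref{lem:gap}, which is impossible.
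\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asc}]
By~\eqref{eq:boundary}, trajectories are bounded, so $\E\ne\emptyset$. Every buyer demands $s$ at $\zeros$. Hence the constant path $\zeros$ solves $\dot p\in F(p)-(n-1)s$, and~\eqref{eq:plus} gives $\zeros\le S_h\zeros$. Order preservation now shows that $S_t\zeros\le S_{t+h}\zeros$, and that $S_tp\ge\zeros$ for $p\ge\zeros$. It also gives $S_t\zeros\le r$ for every $r\in\E$, because $\E\subseteq\R^M_+$. The equilibrium reached from $\zeros$ is therefore the minimum one, and it is reached by time $\Phi(\zeros)=\|\underline p\|$.
\end{proof}

\section{Discrete Price Updates}\label{sec:discrete}
Throughout this section we consider an auction market. In each round, every buyer reports one demanded bundle.

\subsection{Small Steps at Common Prices}
The classical discrete process is
\begin{equation}\label{eq:euler}
p^{\nu+1}=p^\nu+\eta_\nu z^\nu,\qquad z^\nu\in Z(p^\nu),
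\end{equation}
where $\eta_\nu>0$, $\sum_\nu\eta_\nu=\infty$, and ties are broken arbitrarily. Put $t_\nu=\eta_0+\dots+\eta_{\nu-1}$.

\begin{theorem}\label{thm:euler}
For all $R\ge\varepsilon>0$ there is $\bar\eta>0$ with the following property. If $\Phi(p^0)\le R$ and all $\eta_\nu\le\bar\eta$, then
\[
\Phi(p^\nu)\le\max\{0,\ \Phi(p^0)-t_\nu\}+\varepsilon\qquad\text{for all }\nu .
\]
Moreover, if $\eta_\nu\to0$, then $\Phi(p^\nu)\to0$ from every starting point.
\end{theorem}

The proof is a compactness argument, given in the appendix. The threshold $\bar\eta$ depends on the market and is not explicit. The next process has an explicit bound.

\subsection{Randomized Updates on a Price Grid}
Fix a tick size $\varepsilon>0$. We apply each tick to the buyers and units in round-robin order. The state is a vector of counters $\xi\in\Z^M$. For her $\ell$-th unit of good $j$, where $1\le\ell\le s_j$, buyer $i$ is quoted the price
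\[
\pi_{ij\ell}(\xi)=\varepsilon\left\lfloor\frac{\xi_j+(\ell-1)n+i-1}{ns_j}\right\rfloor .
\]
The quotes for one good differ by at most $\varepsilon$ and are nondecreasing in $\ell$. Increasing $\xi_j$ by one raises exactly one of them. Buyer $i$ reports the lexicographically smallest maximizer $x_i(\xi)$ of
\begin{equation}\label{eq:gridutility}
v_i(x)-\sum_{j\in M}\sum_{\ell=1}^{x_j}q_{ij}(\pi_{ij\ell}(\xi)).
\end{equation}
Put $\zeta(\xi)=\sum_ix_i(\xi)-s$. The counters range over the set
\[
\Xi=\{\xi\in\Z^M\mid -ns_j\le\xi_j\le ns_j(\lfloor\kappa/\varepsilon\rfloor+1)\text{ for all }j\},
\]
whose diameter is $\Delta=n\,s(M)(\lfloor\kappa/\varepsilon\rfloor+2)$.

\begin{algorithm}[h]
\caption{\textsc{Randomized T\^atonnement on a Grid}}\label{alg}
\begin{algorithmic}[1]
\STATE Start from any $\xi\in\Xi$.
\WHILE{$\zeta(\xi)\ne\zeros$}
\STATE Draw a good $j$ with probability $|\zeta_j(\xi)|/\|\zeta(\xi)\|$, and add $\sgn\zeta_j(\xi)$ to $\xi_j$.
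\ENDWHILE
\STATE Output the quotes and the reported bundles, which clear the market.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:grid}
Algorithm~\ref{alg} stops after at most $\Delta^2$ updates in expectation.
\end{theorem}

The proof uses a consequence of the exchange property, verified in the appendix.

\begin{lemma}\label{lem:step}
The vector $\zeta(\xi+\chi_j)-\zeta(\xi)$ is either $\zeros$ or $\chi_k-\chi_j$ for some $k\in(M\setminus\{j\})\cup\{0\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
When $\xi_j$ is at its lower bound, all quotes for $j$ are negative, so $\zeta_j>0$. At its upper bound they exceed $\kappa$, so $\zeta_j<0$. Hence the process stays in $\Xi$.

There is $\xi^*\in\Xi$ with $\zeta(\xi^*)=\zeros$. Indeed, start at the least point of $\Xi$, and repeatedly increase a counter with $\zeta_j>0$. This stays in $\Xi$ and, by Lemma~\ref{lem:step}, preserves $\zeta\ge\zeros$. It must therefore end with $\zeta=\zeros$.

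Consider a state $\xi$ with $\zeta=\zeta(\xi)\neq\zeros$. Define
\[
X=\{j\mid\xi_j>\xi^*_j\}\cup\{j\mid\xi_j=\xi^*_j,\ \zeta_j>0\},\qquad Y=M\setminus X .
\]
We can pass from $\xi^*$ to $\xi$ by increasing counters in $X$ and decreasing counters in $Y$. By Lemma~\ref{lem:step}, no such step increases the total excess demand on $X$ or decreases it on $Y$. Thus $\zeta(X)\le0\le\zeta(Y)$.

Let $W=\|\xi-\xi^*\|\in[0,\Delta]$. An update of $j$ changes $W$ by $\sgn\zeta_j$ if $j\in X$, and by $-\sgn\zeta_j$ if $j\in Y$. The change is therefore $\pm1$, with mean $(\zeta(X)-\zeta(Y))/\|\zeta\|\le0$. It follows that each update increases $(\Delta-W)^2$ by at least one in conditional expectation. This quantity lies in $[0,\Delta^2]$. So the number $T$ of updates satisfies $\mathbb E[\min\{T,\nu\}]\le\Delta^2$ for every $\nu$, and hence $\mathbb E[T]\le\Delta^2$.
\end{proof}

\section{Potential Functions and Incentives}\label{sec:potential}
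In this section we fix $n$, $m$, $s$, and the payment functions of an auction market, and let the valuations vary. Call the frictions \emph{proportional} if $q_{ij}=\alpha_iq_{1j}$ on $\R_+$ for constants $\alpha_i>0$. Call them \emph{separable} if $q_{ij}(t)=\alpha_i\beta_jt$ on $\R_+$ for constants $\alpha_i,\beta_j>0$. The latter condition is Assumption~4.1 of~\cite{OS}.

\subsection{Existence of a Convex Potential}
Problem~6.2 of~\cite{OS} asks for a polyhedral convex function $L$ on $\R^M_+$ and a map $d:\R^M_+\to\R^M_{++}$ such that
\begin{equation}\label{eq:potential}
\partial L(p)=\bigl\{(-z_j/d_j(p))_{j\in M}\bigm|z\in F(p)\bigr\}\qquad(p\le\underline p),
\end{equation}
together with a criterion for local optimality. As in~\cite{OS}, demand sets are convexified in this identity.

\begin{theorem}\label{thm:potential}
Let $n\ge3$ and $m\ge2$, and let the payment functions be piecewise-linear. Problem~6.2 of~\cite{OS} has a solution for every profile of valuations if and only if the frictions are separable.
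\end{theorem}
\begin{proof}
Sufficiency is~\cite[Theorem~6.4]{OS}. For necessity we use only~\eqref{eq:potential}, and only at interior points of $\bx(\zeros,\underline p)$.

\emph{Test markets.} Fix distinct goods $j,k$ and distinct buyers $a,b,c$. Let $A$ be $\{a\}$ or $\{a,b\}$, and fix $R>0$ and real numbers $\gamma_i$ for $i\in A$. For a large constant $K$, set $v_c(x)=Kx(M)$ and
\[
v_i(x)=\max\bigl\{(K+\gamma_i)\min(x_j,1),\ K\min(x_k,1)\bigr\}+K\sum_{l\ne j,k}\min(x_l,1)\qquad(i\in A).
\]
All other valuations are zero. These functions are monotone and \Mn-concave.

For large $K$, every equilibrium price exceeds $R$. Suppose that an equilibrium has $p_l\le R$. Then $c$ takes all units of $l$. If $l\notin\{j,k\}$, buyer $a$ also takes a unit, which is impossible. If $l=j$, buyer $a$ would gain from a unit of $j$ but receives none. She must then receive a unit of $k$, with $q_{ak}(p_k)\le q_{aj}(R)+|\gamma_a|$. This bounds $p_k$ independently of $K$, so $c$ takes all units of $k$ as well, a contradiction. The case $l=k$ is symmetric.

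Thus~\eqref{eq:potential} holds on $Q=(0,R)^M$. For large $K$ and $p\in Q$, buyer $c$ demands exactly $s$. Each $i\in A$ demands one unit of every good other than $j,k$, and one unit of $j$ or $k$. She chooses $j$ if
\[
h_i(p):=q_{ij}(p_j)-q_{ik}(p_k)-\gamma_i
\]
is negative, $k$ if it is positive, and either if it is zero. Where all $h_i$ are nonzero, $L$ is differentiable by~\eqref{eq:potential}. At such a point, $\partial L/\partial p_k$ is zero if no buyer in $A$ chooses $k$, and negative otherwise. Recall that a polyhedral convex function is affine on any connected open set where it is differentiable.

\emph{The payment functions are linear.} Suppose that $q_{aj}$ has a kink at $t>0$. Choose $t'>0$ near which $q_{ak}$ is affine. Take $A=\{a\}$, $R>\max\{t,t'\}$, and $\gamma_a=q_{aj}(t)-q_{ak}(t')$. The subsets of $Q$ where $h_a<0$ and where $h_a>0$ are open, and they are connected because $h_a$ is monotone in each coordinate. So $L$ is affine on each, with different gradients. By continuity, the two affine functions agree on $\{p\in Q\mid h_a(p)=0\}$, and this set lies in a hyperplane. But it is a cylinder over a plane curve that bends at $(t,t')$, a contradiction. Hence $q_{ij}(t)=\tau_{ij}t$ on $\R_+$ for all $i,j$.

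\emph{The slopes have rank one.} Take $A=\{a,b\}$, $R=2$, and $\gamma_i=\tau_{ij}-\tau_{ik}$. The sets $h_i=0$ are hyperplanes through $\ones$, with normals $u_i=\tau_{ij}\chi_j-\tau_{ik}\chi_k$. Suppose that $u_a$ and $u_b$ are not parallel. The hyperplanes cut $Q$ into four convex cells, and $L$ is affine on each. Let $g_0$ be its gradient where both buyers choose $j$, and let $g_i$ be its gradient where only buyer $i$ chooses $k$. All three gradients lie in $\partial L(\ones)$.

The vector $g_i-g_0$ is nonzero in coordinate $k$. It is parallel to $u_i$, since the two affine pieces agree on their common facet. So $\partial L(\ones)$ has dimension at least two. However, $F(\ones)$ is a segment in the direction $\chi_j-\chi_k$, which contradicts~\eqref{eq:potential}. Thus $\tau_{aj}/\tau_{ak}=\tau_{bj}/\tau_{bk}$ for all $a,b,j,k$, and the frictions are separable.
\end{proof}

For general frictions, $\Phi$ serves as a Lyapunov function by Theorem~\ref{thm:main}. It keeps the submodularity of Ausubel's function, and $\E$ keeps a weak form of convexity.

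\begin{proposition}\label{prop:structure}
In the model of Section~\ref{sec:model}, suppose that $\E\ne\emptyset$. Then $\E$ is a contractible sublattice of $\R^M$. Any two of its points are joined by a path in $\E$ along which every coordinate is monotone. The function $\Phi$ is submodular.
\end{proposition}

The lattice property is known~\cite{Sch}, as is a connectedness theorem for unit demand~\cite{RS}. The appendix derives the whole proposition from the dynamics.

\subsection{Truthful Implementation}
A \emph{mechanism} maps each profile of reported valuations to an allocation and a total outlay for each buyer. Outlays may be arbitrary real numbers, and utility is value minus outlay. The mechanism is \emph{strategy-proof} if truthful reporting is a dominant strategy. It is \emph{Walrasian} if its allocation is always an equilibrium allocation for the reports and the given frictions.

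For unit-demand buyers, the minimum equilibrium defines such a mechanism under general frictions~\cite{DG}. For substitutes valuations the situation is different.

\begin{theorem}\label{thm:ic}
Let $n,m\ge2$. A strategy-proof Walrasian mechanism exists if and only if the frictions are proportional.
\end{theorem}
\begin{proof}
Suppose that $q_{ij}=\alpha_iq_{1j}$. In an equilibrium, buyer $i$'s bundle maximizes $v_i(x)/\alpha_i-\sum_jq_{1j}(p_j)x_j$. Summing over $i$ shows that the allocation maximizes $\sum_iv_i(x_i)/\alpha_i$ subject to $\sum_ix_i=s$. Any selection of equilibrium allocations is therefore strategy-proof under the weighted Groves outlays $-\alpha_i\sum_{i'\ne i}v_{i'}(x_{i'})/\alpha_{i'}$.

Conversely, take a strategy-proof Walrasian mechanism, distinct buyers $a,b$, and distinct goods $j,k$. For $l\in\{j,k\}$, let $g_l=q_{bl}\circ q_{al}^{-1}$, an increasing homeomorphism of $\R_+$. Fix $R>0$, $\gamma\in\R$, and $K>|\gamma|+g_k(R)$. Let $b$ report
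\[
v_b(x)=\max\{(K+\gamma)\min(x_j,1),\ K\min(x_k,1)\}.
\]
Let $a$ be additive, with unit values $w=(w_j,w_k)\in(0,R)^2$ for $j,k$ and unit value $1$ for the other goods. All remaining buyers report zero.

Consider any equilibrium. Buyer $a$ takes every unit with price zero. At positive prices, no other buyer takes anything, except that $b$ may take one unit of $j$ or $k$. She does take one: otherwise $a$ holds all of $k$, so $q_{ak}(p_k)\le w_k$ and $q_{bk}(p_k)<K$.

If $b$ takes $j$, then $a$ declines a unit of $j$ and takes all of $k$. Hence $q_{aj}(p_j)\ge w_j$ and $q_{ak}(p_k)\le w_k$, and the optimality of $b$'s choice gives
\[
\gamma\ge q_{bj}(p_j)-q_{bk}(p_k)\ge G(w):=g_j(w_j)-g_k(w_k).
\]
Likewise, if $b$ takes $k$, then $\gamma\le G(w)$. So $a$ receives $s-\chi_j$ when $G(w)<\gamma$, and $s-\chi_k$ when $G(w)>\gamma$.

By strategy-proofness, $a$'s outlay depends on $w$ only through her bundle. Suppose that the level set $G=\gamma$ meets $(0,R)^2$, so that both bundles occur. Then there is a constant $\theta$ such that $w_j-w_k\le\theta$ when $G(w)<\gamma$, and $w_j-w_k\ge\theta$ when $G(w)>\gamma$. By continuity, $w_j-w_k=\theta$ on the level set. Since $R$ and $\gamma$ are arbitrary, $w_j-w_k$ is constant on every level set of $G$ in $(0,\infty)^2$. Equivalently,
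\[
g_j^{-1}(u+t)-g_j^{-1}(u)=g_k^{-1}(u'+t)-g_k^{-1}(u')\qquad(u,u',t>0).
\]
This extends by continuity to $u=0$ and $u'=0$. It shows that $g_j^{-1}=g_k^{-1}$ and that this function is additive, hence linear. Thus $q_{bj}=\lambda q_{aj}$ and $q_{bk}=\lambda q_{ak}$ for one constant $\lambda$. As $a,b,j,k$ were arbitrary, the frictions are proportional.
\end{proof}

By the revelation principle, the impossibility also applies to dynamic auctions in which sincere bidding is an ex post equilibrium and leads to an equilibrium allocation.

\section{Concluding Remarks}\label{sec:concl}
Frictionless markets for substitutes have a convex potential, a truthful implementation of equilibrium allocations, and globally convergent price dynamics. We have shown that the first property requires separable frictions and the second requires proportional ones. The third holds for all frictions, with a tight time bound.

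Two questions remain open. Theorem~\ref{thm:main} bounds elapsed time, and we do not know how often a trajectory can change direction under piecewise-linear frictions. The bound in Theorem~\ref{thm:grid} is quadratic in $1/\varepsilon$, while the continuous-time result suggests that a linear bound may hold.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:euler}}
Let $\hat p$ be the piecewise-linear path with $\hat p(t_\nu)=p^\nu$. We claim that, for a sufficiently small $\bar\eta\le1$, every run of~\eqref{eq:euler} with $\Phi(p^0)\le R$ and steps at most $\bar\eta$ satisfies
\[
\|\hat p(t)-S_tp^0\|\le\varepsilon/2\qquad(0\le t\le R+1).
\]
Otherwise, take a sequence of counterexamples with $\bar\eta\to0$. Their initial points are bounded because $\E$ is bounded, and the paths are uniformly Lipschitz. A subsequence converges uniformly on $[0,R+1]$. By Fact~\ref{fact:di} and uniqueness, the limit is the trajectory from the limiting initial point. By nonexpansiveness, the trajectories $S_tp^0$ converge uniformly to the same path, a contradiction.

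Since $\Phi$ is $1$-Lipschitz, Theorem~\ref{thm:main} gives
\[
\Phi(p^\nu)\le\max\{0,\ \Phi(p^0)-t_\nu\}+\varepsilon/2\qquad(t_\nu\le R+1).
\]
Some $t_\nu$ lies in $[R,R+1]$, and there $\Phi(p^\nu)\le\varepsilon/2$. Apply the same estimate to the run that starts at this iterate. Throughout the next window of length $R+1$ we have $\Phi\le\varepsilon$, and in its last unit of time some iterate again has $\Phi\le\varepsilon/2$. Induction proves the first assertion.

If $\eta_\nu\to0$, the steps are bounded, so the iterates are bounded by~\eqref{eq:boundary}. Choose $R$ with $\Phi(p^\nu)\le R$ for all $\nu$. Applying the first assertion to tails of the sequence gives $\limsup_\nu\Phi(p^\nu)\le\varepsilon$ for every $\varepsilon>0$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}
Only one quote changes, say $\pi_{ij\ell}$. Let $u$ and $u'$ be buyer $i$'s objective~\eqref{eq:gridutility} before and after the change. Subtract from both a common small linear function, chosen so that her reports $x$ and $x'$ become their unique maximizers. Since quotes are nondecreasing in the unit index, $u$ and $u'$ are \Mn-concave by Fact~\ref{fact:dca}(i). They agree on bundles with fewer than $\ell$ units of $j$. On all other bundles, $u-u'$ equals one positive constant.

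Suppose that $x\ne x'$. Then $u(x)>u(x')$ and $u'(x)<u'(x')$, so $x_j\ge\ell>x'_j$. Apply Definition~\ref{def:M} to $u'$ with $x$, $x'$, and $j$. Since $x'$ is the unique maximizer of $u'$, we obtain $k'$ with $u'(x-\chi_j+\chi_{k'})>u'(x)$. The reverse strict inequality holds for $u$, which forces $x_j=\ell$.

Now apply Definition~\ref{def:M} to $u$. For some $k\neq j$,
\[
u(x)+u'(x')=u(x)+u(x')\le u(x'+\chi_j-\chi_k)+u'(x-\chi_j+\chi_k),
\]
where we used that $u=u'$ at $x'$ and at $x-\chi_j+\chi_k$. Uniqueness of the maximizers gives $x'=x-\chi_j+\chi_k$. \qed

\subsection{Proof of Proposition~\ref{prop:structure}}
Let $r,r'\in\E$ and $w=r\vee r'$. Theorem~\ref{thm:flow} gives $S_tw\ge w\ge r$ and $\|S_tw-r\|\le\|w-r\|$. Hence $S_tw=w$ for all $t$, and $w\in\E$. The argument for $r\wedge r'$ is symmetric.

By Theorems~\ref{thm:flow} and~\ref{thm:main}, the map $\Pi(p)=\lim_{t\to\infty}S_tp$ is a nonexpansive retraction of $\R^M$ onto $\E$. So $\E$ is contractible. The image under $\Pi$ of the segment from $r$ to $r'$ is a path in $\E$ of length at most $\|r-r'\|$. Every coordinate is therefore monotone along it.

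Finally, let $r$ and $r'$ be equilibria nearest to $p$ and $p'$. Matching two pairs of real numbers in sorted order minimizes their total distance. Applying this to each coordinate gives
\[
\|(p\vee p')-(r\vee r')\|+\|(p\wedge p')-(r\wedge r')\|\le\|p-r\|+\|p'-r'\|.
\]
Since $\E$ is a sublattice, $\Phi(p\vee p')+\Phi(p\wedge p')\le\Phi(p)+\Phi(p')$. \qed

\end{document}
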